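\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\swapnumbers

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\cO{\mathcal O}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\d{\mathbf d}
\def\F{\mathbf F}
\def\m{\mathfrak m}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Logarithmic one-forms with arbitrary residues.]{Stability of logarithmic one-forms with arbitrary residues.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scheme of integrable one-forms on $\P^n$, $n\ge3$, near a logarithmic form with simple normal crossing poles and arbitrary non-zero residues. We prove that all the irreducible components through such a form are logarithmic, and we list them. We determine exactly the residues for which the derivative of the natural parametrization is surjective, those for which the scheme is smooth, and those for which it is reduced.
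\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Let $\omega=F\sum_{i=1}^m\lambda_i\,dF_i/F_i$ be a logarithmic one-form on $\P^n$, $n\ge3$. Here the $F_i$ are distinct irreducible homogeneous polynomials of degrees $d_i$, $F$ is their product, and $\sum d_i\lambda_i=0$. We take the residues $\lambda_i$ to be non-zero, since otherwise some $F_i$ divides $\omega$. Then $\omega$ is a point of the scheme $\cF_n(d)$ of integrable one-forms of degree $d=\sum d_i$. The forms with given $\d=(d_1,\dots,d_m)$ sweep out an irreducible subvariety $\cL_n(\d)$.

Calvo-Andrade \cite{Ca} proved that $\cL_n(\d)$ is an irreducible component of $\cF_n(d)$; for $m=2$ see \cite{GL}, \cite{CPV}. Cukierman, Gargiulo Acea and Massri \cite{CGM} proved that at a general point the derivative of the parametrization $\mu$ of $\cL_n(\d)$ maps onto the tangent space, so that this component is generically reduced. Stability has since been reproved by reduction modulo $p$ in \cite{MP}, and studied in higher codimension in \cite{Ga} and \cite{CL21}. These theorems concern the general member of the family.

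Here we remove the genericity assumption. Call \emph{block} a maximal set $I$ of indices with a common residue $\lambda_I$. Call the block \emph{resonant} if all the other residues are negative integer multiples of $\lambda_I$. Suppose that $F=0$ has simple normal crossings. We prove the following, for all residues.
\begin{enumerate}
\item The irreducible components of $\cF_n(d)$ through $\omega$ are $\cL_n(\d)$ and the logarithmic components obtained by multiplying together some $F_i$ with equal residues. There are no others.
\item The derivative of $\mu$ is surjective if and only if the residues are distinct, and either there is no resonant block or $m=2$.
\item $\cF_n(d)$ is smooth at $\omega$ if and only if the residues are distinct, and either there is no resonant block or $m\le3$.
\item $\cF_n(d)$ fails to be reduced at $\omega$ if and only if there is a resonant block with two equal residues outside it.
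\end{enumerate}
The precise statements are Theorems \ref{main1}, \ref{main2} and \ref{main3}. In the reduced cases we also find the equations of the tangent cone. For (1), (2) and (3) we need less than simple normal crossings. It is enough that, away from a set of codimension three, the divisor $F=0$ has normal crossings and contains all the zeros of $\omega$. Neither of these two conditions can be dropped (Remark \ref{sharp}).

By (4), the scheme $\cF_n(4)$ of foliations of degree two is not reduced at the pencil $x_0x_1/x_2x_3$. In degree three, generically non-reduced components were found in \cite{CLP}. The theorem of \cite{CGM} has been quoted with ``general'' taken to mean simple normal crossings and distinct non-zero residues \cite[\S4]{MS}. By (2), resonances must be excluded as well.

Our main tool is the cohomology of forms along the leaves. For logarithmic germs it was studied by Berthier and Cerveau \cite{BC}, and recently by Le\'on and Sc\'ardua \cite{LS}, who derive formal normal forms of deformations under diophantine conditions on the residues. Propositions \ref{relative} and \ref{lifting} are projective counterparts of their results, with additional terms and obstructions when the residues are commensurable. Deformations of exact homogeneous forms are considered in \cite{CS}. The idea of examining the tangent cone at a form with integer residues appears in work on the center problem in the plane, by Movasati \cite{Mo} and by Gavrilov and Movasati \cite{GM}.

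The hypotheses are set up in Section \ref{s:tame}, and the relative cohomology is computed in Section \ref{s:rel}. Section \ref{s:tan} describes the tangent space. In Section \ref{s:higher} we show that every formal one-parameter deformation has a polynomial integrating factor. The main theorems are stated and proved in Section \ref{s:main}.

\section{Notation.}

We work over $\C$, with $n\ge3$ and $m\ge2$.

\begin{flushleft}
$S=\C[x_0,\dots,x_n]$, and $S(e)$ = its homogeneous part of degree $e$.

\smallskip
$\cF_n(d)$ = the subscheme of $\P H^0(\P^n,\Omega^1(d))$ defined by $\omega\wedge d\omega=0$.

\smallskip
$T(\omega)=\{\alpha\in H^0(\P^n,\Omega^1(d)) : \omega\wedge d\alpha+\alpha\wedge d\omega=0\}$. The Zariski tangent space of $\cF_n(d)$ at $\omega$ is $T(\omega)/\C\omega$.

\smallskip
$\Lambda=\{\theta\in\C^m:\sum d_i\theta_i=0\}$.

\smallskip
$\mu(\lambda,\F)=F\sum\lambda_i\,dF_i/F_i$, for $\lambda\in\Lambda$ and $\F=(F_i)\in\prod S(d_i)$.

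\smallskip
$\cL_n(\d)$ = the closure of the projectivized image of $\mu$.

\smallskip
$F_J=\prod_{j\in J}F_j$ and $d_J=\sum_{j\in J}d_j$, for $J\subset\{1,\dots,m\}$.

\smallskip
$\d_\pi=(d_K)_{K\in\pi}$, for a partition $\pi$ of the set $\{1,\dots,m\}$.

\smallskip
$X_i=\{F_i=0\}$, \ $X_{ij}=X_i\cap X_j$, \ $X_{ijk}=X_{ij}\cap X_k$, \ $D=\bigcup X_i$, \ $U=\P^n-D$.

\smallskip
$\Omega^p(U)$ = the regular algebraic $p$-forms on the affine variety $U$.
\end{flushleft}

\medskip
Once $\F$ is fixed, we identify $\theta\in\Lambda$ with the closed form $\sum\theta_i\,dF_i/F_i$. The form corresponding to $\lambda$ is $\eta=\omega/F$. We put $\bar\Lambda=\Lambda/\C\eta$, and we fix a complement $\Lambda'$ of $\C\eta$ in $\Lambda$.

An \emph{integrating factor} of a form $\omega'\in H^0(\P^n,\Omega^1(d))$ is a non-zero $\Psi\in S(d)$ with $\Psi\,d\omega'=d\Psi\wedge\omega'$. We shall use the following known facts.
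\begin{itemize}
\item[(A)] Each $\cL_n(\d)$ is an irreducible component of $\cF_n(d)$ (\cite{Ca}, \cite{CGM}).
\item[(B)] A form with no zeros in codimension one has an integrating factor if and only if it belongs to some $\cL_n(\d')$ (\cite[\S3.3]{CLP}, based on \cite{CL96}).
\item[(C)] If $D$ has normal crossings outside a subset of codimension three of $\P^n$, then $\pi_1(U)$ is abelian. This is the theorem of Fulton and Deligne on nodal curves (\cite{Fu}, \cite{De81}), combined with Zariski's theorem on general plane sections \cite{HL}.
\item[(D)] The algebraic de Rham complex of a flat connection with regular singularities computes the cohomology of its local system \cite[II.6.2]{De70}.
\end{itemize}

\section{Tame logarithmic forms and resonances.}\label{s:tame}

\begin{definition}\label{tame}
We call $\omega=\mu(\lambda,\F)$ \emph{tame} if the $F_i$ are irreducible and pairwise non-proportional, the $\lambda_i$ are non-zero, and there is a closed set $\Sigma\subset\P^n$ of codimension at least three such that

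a) $D-\Sigma$ has normal crossings, in the analytic sense;

b) $\eta$ has no zeros in $U-\Sigma$.
\end{definition}

If $D$ has simple normal crossings, then $\omega$ is tame for all non-zero residues. Indeed, $\eta$, as a section of $\Omega^1(\log D)$, vanishes at no point of $D$. Its zero set is therefore a projective subvariety of the affine variety $U$, hence finite.

\emph{From now on $\omega$ is tame.} We enlarge $\Sigma$ so that $D-\Sigma$ has at most double points, and put $P=\P^n-\Sigma$. At a general point of any component of $X_{ij}$ there are analytic coordinates $(x,y,w)$, $w\in\C^{n-2}$, such that
$$X_i=\{x=0\},\qquad X_j=\{y=0\},\qquad \eta=\lambda_i\frac{dx}x+\lambda_j\frac{dy}y .$$
We call them \emph{adapted}.

\begin{definition}
Let $\Gamma=\{c\in\C: c\lambda\in\Z^m\}$, a group of rank at most one. For $c\in\Gamma$ let $h_c=\prod F_i^{c\lambda_i}$. It is a unit on $U$, and $dh_c=ch_c\eta$.

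The \emph{blocks} are the classes of the relation $\lambda_i=\lambda_j$ on $\{1,\dots,m\}$. Given a block $I$, with residue $\lambda_I$, we write
$$c_I=-1/\lambda_I,\qquad a_j=-\lambda_j/\lambda_I,\qquad M_I=\prod_{j\notin I}F_j^{a_j},\qquad \Lambda_I=\{\theta\in\Lambda:\theta_i=0\text{ for }i\in I\}.$$
The block $I$ is \emph{resonant} if $a_j$ is a positive integer for all $j\notin I$.
\end{definition}

In general $M_I$ is multivalued. If $I$ is resonant, then $M_I\in S(d_I)$, $c_I\in\Gamma$ and $h_{c_I}=M_I/F_I$. If two blocks are resonant, their residues are opposite and there are no other blocks.

Put $V^p_k=H^0(P,\Omega^p(\log D)(kD))$. These spaces are finite dimensional, and their union over $k$ is $\Omega^p(U)$. Both $d$ and $\eta\wedge$ map $V_k^p$ to $V_k^{p+1}$.

\begin{lemma}\label{division}
Let $p\in\{0,1\}$. If $\sigma\in V_k^{p+1}$ and $\eta\wedge\sigma=0$, then $\sigma=\eta\wedge\gamma$ for some $\gamma\in V^p_k$.
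\end{lemma}

\begin{proof}
On $P$, the form $\eta$ is a nowhere vanishing section of the vector bundle $\Omega^1(\log D)$. So its Koszul complex is exact. This settles $p=0$. For $p=1$ the obstruction lies in $H^1(P,\cO(kd))$. Since $\Sigma$ has codimension at least three, $H^1(P,\cO(e))=H^1(\P^n,\cO(e))=0$ for all $e$.
\end{proof}

\section{Relative cohomology.}\label{s:rel}

For $c\in\C$ consider the differential $\nabla_c=d-c\,\eta\wedge$ on $\Omega^\bullet(U)$.

\begin{lemma}\label{twisted}
If $c\notin\Gamma$, then $H^0(\nabla_c)=H^1(\nabla_c)=0$. If $c\in\Gamma$, the map $\bigwedge^p\Lambda\to H^p(\nabla_c)$, $\theta\mapsto h_c\theta$, is bijective for $p=0,1$ and injective for $p=2$.
\end{lemma}

\begin{proof}
By (D), $\nabla_c$ computes the cohomology of the rank one local system with monodromy $\exp(2\pi\sqrt{-1}\,c\lambda_i)$ around $X_i$. In degrees $0$ and $1$ this is group cohomology of $\pi_1(U)$. By (C) it vanishes when the monodromy is non-trivial.

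If $c\in\Gamma$, multiplication by $h_c$ reduces us to $c=0$. It is standard that $H^1(U,\C)=\Lambda$. Finally, the $(i,j)$ coefficient of an element of $\bigwedge^2\Lambda\subset\bigwedge^2\C^m$ is recovered by integrating it over a small torus around a general point of $X_{ij}$.
\end{proof}

Let $B^p=\bigoplus_{c\in\Gamma}h_c\bigwedge^p\Lambda'$. This is an abstract direct sum, with an evident map to $\Omega^p(U)$.

\begin{proposition}\label{relative}
Let $p\in\{0,1\}$. Suppose that $\beta\in\Omega^p(U)$ and $\rho\in B^{p+1}$ satisfy $\eta\wedge(d\beta-\rho)=0$. Then $\rho=0$ and
$$\beta\in B^p+d\,\Omega^{p-1}(U)+\eta\wedge\Omega^{p-1}(U).$$
\end{proposition}

\begin{proof}
Let $Z$ be the space of all such pairs $(\beta,\rho)$, modulo the pairs $(dg+f\eta,0)$ with $f,g\in\Omega^{p-1}(U)$. (For $p=0$, read $f=g=0$ throughout.) Let $Z_0\subset Z$ be the image of $B^p\times0$. We must show that $Z=Z_0$.

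We use the Gelfand--Leray derivative. Given $(\beta,\rho)$, with $\rho=\sum h_c\rho_c$, write $d\beta-\rho=\eta\wedge\gamma$ by Lemma \ref{division}, and put $\rho'=\sum c\,h_c\rho_c$. Differentiation gives $\eta\wedge(d\gamma-\rho')=0$. Hence $\partial(\beta,\rho)=(\gamma,\rho')$ defines an endomorphism of $Z$. It is diagonalizable on $Z_0$, since $\partial(h_c\theta,0)=c\,(h_c\theta,0)$. If $\beta\in V_k^p$ and all $h_c\rho_c\in V^{p+1}_k$, we may take $\gamma\in V_k^p$. So each element of $Z$ lies in a finite dimensional $\partial$-stable subspace.

Suppose $Z\ne Z_0$. Then some $z=(\beta,\rho)\notin Z_0$ is an eigenvector in $Z/Z_0$, with eigenvalue $c$, say. After adding to $z$ an element of $Z_0$, we have $\partial z-cz=(h_c\theta,0)$ with $\theta\in\bigwedge^p\Lambda'$. Here and below, terms containing $h_c$ are absent if $c\notin\Gamma$. Thus $\rho=h_c\rho_c$ and $\gamma=c\beta+h_c\theta+dg+f\eta$, which gives
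$$\nabla_c(\beta+g\eta)=h_c(\rho_c+\eta\wedge\theta).$$
By Lemma \ref{twisted}, $\rho_c+\eta\wedge\theta=0$ in $\bigwedge^{p+1}\Lambda$, so $\rho_c=0$. By the same lemma, $\beta+g\eta\in h_c\bigwedge^p\Lambda+\nabla_c\Omega^{p-1}(U)$. Hence $z\in Z_0$, a contradiction.
\end{proof}

\begin{corollary}\label{factors}
Every integrating factor of $\omega$ is a linear combination of $F$ and of the polynomials $FM_I/F_I$, with $I$ resonant.
\end{corollary}

\begin{proof}
If $\Psi$ is an integrating factor, then $\eta\wedge d(\Psi/F)=0$, so $\Psi/F\in B^0$. The $h_c$ have distinct orders along each $X_i$. Hence each $h_c$ occurring in $\Psi/F$ has at most simple poles. For $c\neq0$ this means that $c=c_I$ with $I$ resonant.
\end{proof}

\section{The tangent space.}\label{s:tan}

Let $T=F^{-1}T(\omega)$. As in \cite{CGM}, dividing the integrability equation by $F^2$ gives
$$T=\{\beta\in H^0(\P^n,\Omega^1(D)):\eta\wedge d\beta=0\}.$$
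For a block $I$, let $\bar S_I$ be $S(d_I)/\langle F_I,M_I\rangle$ if $I$ is resonant, and $S(d_I)/\langle F_I\rangle$ otherwise.

\begin{proposition}\label{tangent}
There is an isomorphism
$$\bar\Lambda\ \oplus\ \bigoplus_I\bar S_I\ \oplus\bigoplus_{I\ \mathrm{resonant}}\Lambda_I\ \longrightarrow\ T/\C\eta$$
which sends $(\nu,(G_I),(\theta_I))$ to
\begin{equation}\label{beta}
\beta=\nu+\sum_I\Big(\lambda_I\,d\frac{G_I}{F_I}+\frac{G_I}{F_I}\,\eta\Big)+\sum_{I\ \mathrm{resonant}}\frac{M_I}{F_I}\,\theta_I .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: $\partial$ acts on $T/\C\eta$.} Let $\beta=\alpha/F\in T$. By Lemma \ref{division} there is $\gamma\in V^1_1$ with $d\beta=\eta\wedge\gamma$. In a local trivialization of $\cO(d)$,
\begin{equation}\label{res}
d\alpha-\frac{dF}F\wedge\alpha=\eta\wedge F\gamma .
\end{equation}
Let $r_i$ be the residue of the logarithmic form $F\gamma$ along $X_i$. The left side of \eqref{res} has zero double residue where two branches of $D$ cross. So the sections $r_i/\lambda_i$ agree at these points, and they define a section of $\cO_D(d)$ over $P$. Since $H^1(P,\cO)=0$, this section lifts to some $H\in S(d)$.

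Replacing $\gamma$ by $\gamma-(H/F)\eta$, we may assume that $F\gamma$ is regular. This determines $\gamma$ modulo $\C\eta$. Also $\eta\wedge d\gamma=0$, so $\gamma\in T$. Thus $\partial\beta=\gamma$ is an endomorphism of $T/\C\eta$.

\smallskip
\emph{Step 2: $\partial$ is diagonalizable.} Let $\iota_i\beta$ be the pull-back of $\alpha$ to the smooth part of $X_i$. Note that $\iota_i\eta=0$. Taking residues in \eqref{res} gives $\iota_i\partial=c_I\iota_i$ for $i\in I$.

If all the $\iota_i\beta$ vanish, then $\beta$ is logarithmic on $P$. Its residues are regular functions on the normalizations of the $X_i$, outside codimension two, so they are constants. By the residue theorem on a general line they form a vector $\nu\in\Lambda$. Then $\beta=\nu$, because $H^0(P,\Omega^1)=0$.

So the common kernel of the $\iota_i$ is $\bar\Lambda$, and $\partial$ vanishes on it. Hence $\partial\prod_I(\partial-c_I)=0$ and $\ker\partial=\bar\Lambda$.

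\smallskip
\emph{Step 3: the eigenspace of $c=c_I$.} It is given by the $\beta\in H^0(\P^n,\Omega^1(D))$ with $\nabla_c\beta=0$. The terms of \eqref{beta} indexed by $I$ are $\lambda_I\nabla_c(G_I/F_I)$ and $h_c\theta_I$, and they belong to it. We show that they span it.

Suppose $c\notin\Gamma$. Then $\beta=\nabla_cg$ with $g\in\cO(U)$. Let $g$ have a pole of order $r\ge1$ along $X_i$. In adapted coordinates at $X_{ij}$ write $g=x^{-r}g_0(y,w)+\cdots$, where $g_0\neq0$ is a Laurent series in $y$. We have
$$\beta=(xg_x-c\lambda_ig)\frac{dx}x+(yg_y-c\lambda_jg)\frac{dy}y+\cdots .$$
Since $\beta$ has simple poles, $c\lambda_i=-r$. If $r\ge2$, then also $y\,\partial_yg_0=c\lambda_jg_0$, so $c\lambda_j\in\Z$. As $j$ is arbitrary, this contradicts $c\notin\Gamma$. Hence $r=1$ and $i\in I$, that is, $g\in S(d_I)/F_I$.

Suppose $c\in\Gamma$. Then $\beta/h_c=du+\theta$ with $u\in\cO(U)$ and $\theta\in\Lambda$, so that $\beta=\nabla_c(h_cu)+h_c\theta$. The form $du+\theta$ has order at least $-c\lambda_j-1$ along $X_j$. If $c\lambda_j>0$, it follows that $h_cu$ is regular along $X_j$. If $c\lambda_j<0$, it follows that $\theta_j=0$ and that $u$ is regular along $X_j$. When $I$ is resonant, this says that $h_cu\in S(d_I)/F_I$ and $\theta\in\Lambda_I$.

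When $I$ is not resonant, the set $J=\{j:c\lambda_j\le-2\}$ is non-empty. For $j\in J$ the form $du+\theta$ vanishes on $X_j$. Taking residues of its restriction along the $X_{jl}$ gives $\theta=0$. So $u$ is constant on $X_j$. The constant is the same for all $j\in J$, since $u$ is regular at the general points of $X_{jl}$ for $j,l\in J$. Subtract this constant from $u$. Then $u$ vanishes to order at least $-c\lambda_j$ along each $X_j$, $j\in J$, and again $h_cu\in S(d_I)/F_I$.

\smallskip
\emph{Step 4: injectivity.} Note that $\C\eta=\C\,\nabla_c1$. Suppose $\nabla_c(G/F_I)+h_c\theta\in\C\eta$. Lemma \ref{twisted} shows that $\theta=0$, and that $G/F_I$ is a combination of $1$ and, if $c\in\Gamma$, of $h_c$. Finally, $F_Ih_c$ is a polynomial only when $I$ is resonant.
\end{proof}

For comparison, the derivative of $\mu$ at any point is given, as in \cite{CGM}, by
\begin{equation}\label{dmu}
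F^{-1}d\mu(\lambda,\F)(\nu,\F')=\nu+\sum_i\Big(\lambda_i\,d\frac{F'_i}{F_i}+\frac{F'_i}{F_i}\,\eta\Big).
\end{equation}

\section{Deformations of higher order.}\label{s:higher}

Let $(A,\m)$ be a finite dimensional local $\C$-algebra. A \emph{deformation} of $\omega$ over $A$ is an integrable $\omega_A\in A\otimes H^0(\P^n,\Omega^1(d))$ that reduces to $\omega$ modulo $\m$.

\begin{definition}
A \emph{presentation} of $\omega_A$ consists of $f,g\in\m\otimes\cO(U)$ and of elements $\theta_c\in\m\otimes\Lambda'$, $c\in\Gamma$, almost all zero, such that
\begin{equation}\label{pres}
\omega_A=Fe^f\zeta,\qquad \zeta=\eta+dg+\sum_ce^{cg}h_c\,\theta_c,
\end{equation}
\begin{equation}\label{commute}
\rho_s:=\sum_{c+c'=s}c'\,\theta_c\wedge\theta_{c'}=0\quad\text{in }A\otimes\textstyle\bigwedge^2\Lambda',\ \text{ for all }s\in\Gamma.
\end{equation}
\end{definition}

\begin{proposition}\label{lifting}
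Every presentation of $\omega_A$ modulo an ideal $J\subset\m$ lifts to a presentation of $\omega_A$. In particular, presentations exist.
\end{proposition}

\begin{proof}
We may assume that $\m J=0$. Lift $f$, $g$ and the non-zero $\theta_c$ arbitrarily. Then $\omega_A=Fe^f(\zeta+\beta)$, where $\beta$ and the $\rho_s$ have coefficients in $J$. We compute
\begin{equation}\label{dzeta}
d\zeta=(\eta+dg)\wedge\sum_c c\,e^{cg}h_c\theta_c,\qquad \zeta\wedge d\zeta=-(\eta+dg)\wedge\sum_se^{sg}h_s\rho_s .
\end{equation}
So the integrability of $\omega_A$ reads $\eta\wedge(d\beta-\sum h_s\rho_s)=0$. By Proposition \ref{relative}, all the $\rho_s$ vanish, and $\beta=f_1\eta+dg_1+\sum h_c\theta_{c,1}$ with coefficients in $J$. Add $f_1,g_1,\theta_{c,1}$ to $f,g,\theta_c$.
\end{proof}

The functions $f$ and $g$ may have poles of high order along $D$. Nevertheless, a presentation produces polynomials.

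\begin{proposition}\label{regular}
Suppose $\Gamma\ne0$. Given a presentation of $\omega_A$ and a linear form $\ell$ on $\Lambda'$, put
$$\Psi_\ell=Fe^f\sum_c\ell(\theta_c)\,e^{cg}h_c .$$
Then $\Psi_\ell\,d\omega_A=d\Psi_\ell\wedge\omega_A$ and $\Psi_\ell\in A\otimes S(d)$.
\end{proposition}

\begin{proof}
Rescale $\lambda$ so that $\Gamma=\Z$. Put $\tau=\log h_1+g$ and $v(\tau)=\sum\ell(\theta_c)e^{c\tau}$, so that $\Psi_\ell=Fe^fv(\tau)$. By \eqref{dzeta},
$$v\,d\zeta-dv\wedge\zeta=d\tau\wedge\sum_se^{s\tau}\,(\ell\,\lrcorner\,\rho_s)=0 .$$
This is the first assertion.

Now fix $i$. We show that $\Psi_\ell$ has no pole along $X_i$, by identifying it with the logarithm of a holonomy map. The linear forms
$$\ell(\theta)=2\pi\sqrt{-1}\,(\lambda_j\theta_i-\lambda_i\theta_j),\qquad j\ne i,$$
span the dual of $\Lambda'$, so we may assume that $\ell$ is one of them. In adapted coordinates at $X_{ij}$, fix small $y_0\ne0$ and $w_0$, and consider the map
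$$(z,s)\mapsto\big(ze^{\sqrt{-1}\lambda_js},\ y_0e^{-\sqrt{-1}\lambda_is},\ w_0\big),\qquad z\in\Delta,\quad s\in[0,2\pi],$$
where $\Delta$ is a small disc centered at $0$. For fixed $z\neq0$ this is a loop in $U$. Along it, $\eta$ has period $0$ and $\theta\in\Lambda'$ has period $\ell(\theta)$.

The pull-back of $\omega_A$ is a unit times $dz+a(z,s)\,ds$, where $a$ has coefficients in $\m$ and is holomorphic in $z\in\Delta$. The return map of this differential equation is obtained by finitely many integrations. It is holomorphic on $\Delta$ and is the identity modulo $\m$. So it equals $\exp\xi$ for a unique vector field $\xi$ with coefficients in $\m$, and $\xi$ is holomorphic on all of $\Delta$.

We compute $\xi$ for $z\neq0$. Let $du_k$ be a basis of $\Lambda'$, the $u_k$ being local primitives. Then $\zeta=d\tau+\sum_kv_k(\tau)\,du_k$ and $v=\sum_k\ell(du_k)v_k$. Equations \eqref{commute} say that the vector fields $v_k(\tau)\partial_\tau$ commute. Their coefficients are nilpotent, so
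$$\phi(\tau,u)=\exp\Big(\sum_ku_kv_k(\tau)\partial_\tau\Big)\tau$$
is a finite sum. It satisfies $\partial\phi/\partial u_k=v_k(\phi)=v_k(\tau)\phi_\tau$. Hence $d\phi=\phi_\tau\zeta$, so $\phi$ is a first integral. It is also a local coordinate on the transversal $s=0$, for $z\neq0$.

Along the loop, $\tau$ returns to its value and $u_k$ increases by $\ell(du_k)$. So $\phi$ is replaced by its image under the time one flow of $v(\phi)\partial_\phi$. Therefore $\xi=-v(\phi)\partial_\phi$, and on the transversal
$$\omega_A(\xi)=-Fe^f\,v(\phi)/\phi_\tau=-Fe^fv(\tau)=-\Psi_\ell .$$
The left side is holomorphic at $z=0$. As $(y_0,w_0)$ ranges over an open set, $\Psi_\ell$ has no pole along $X_i$.
\end{proof}

\begin{proposition}\label{arc}
Let $\omega_t\in H^0(\P^n,\Omega^1(d))[[t]]$ be integrable, with $\omega_0=\omega$. Then there is a non-zero $\Psi\in S(d)[[t]]$ with $\Psi\,d\omega_t=d\Psi\wedge\omega_t$.
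\end{proposition}

\begin{proof}
By Proposition \ref{lifting}, a presentation modulo a power of $t$ extends to a compatible system of presentations modulo all powers of $t$.

\smallskip
\emph{Case $\Gamma=0$.} Then $\zeta$ is closed, so $\Psi=Fe^f=\sum t^k\Psi_k$ satisfies the equation. Suppose that $\Psi_k$ is the first coefficient with a pole along $X_i$. The coefficient of $t^k$ in the equation shows that
$$\Psi_k\,d\omega-d\Psi_k\wedge\omega=F^2\,\eta\wedge d(\Psi_k/F)$$
is regular along $X_i$. In adapted coordinates at $X_{ij}$ write $\Psi_k/F=x^{-r}g_0(y,w)+\cdots$, with $r\ge2$ and $g_0\neq0$. The coefficient of $dx\wedge dy$ gives $\lambda_iy\,\partial_yg_0+r\lambda_jg_0=0$. So $r\lambda_j/\lambda_i\in\Z$ for all $j$, contradicting $\Gamma=0$.

\smallskip
\emph{Case $\Gamma\neq0$.} Given deformations $\tilde F_I\in S(d_I)[[t]]$ of the $F_I$, one for each block, let
$$\tilde\omega=\Big(\prod_I\tilde F_I\Big)\sum_I\lambda_I\,d\tilde F_I/\tilde F_I .$$
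It has the presentation $f=\sum\log(\tilde F_I/F_I)$, $g=\sum\lambda_I\log(\tilde F_I/F_I)$, with all $\theta_c=0$.

Suppose that $\omega_t\equiv\tilde\omega+t^kF\beta$ modulo $t^{k+1}$, with $k\ge1$. Then $\beta\in T$. Write it as in \eqref{beta}, with $\nu\in\Lambda'$; a multiple of $\eta$ can be absorbed in one of the $G_I$. If $\nu$ and all the $\theta_I$ vanish, we replace $\tilde F_I$ by $\tilde F_I+t^kG_I$ and pass to $k+1$. If this goes on forever, then $\omega_t=\tilde\omega$ in the limit, and we take $\Psi=\prod\tilde F_I$.

Otherwise, at some stage $\nu$ or some $\theta_I$ is non-zero. Since $\Lambda_I\cap\C\eta=0$, we then have $\beta=f_1\eta+dg_1+\sum h_c\theta_{c,1}$ with the $\theta_{c,1}\in\Lambda'$ not all zero. Now $(f+t^kf_1,\ g+t^kg_1,\ t^k\theta_{c,1})$ is a presentation of $\omega_t$ modulo $t^{k+1}$. Extend it to all orders. Some $\Psi_\ell$ is non-zero, and Proposition \ref{regular} applies.
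\end{proof}

\section{Main Theorems.}\label{s:main}

Call a partition of $\{1,\dots,m\}$ \emph{admissible} if each of its parts is contained in a block.

\begin{theorem}\label{main1}
Let $n\ge3$ and let $\omega=\mu(\lambda,\F)$ be tame. The irreducible components of $\cF_n(d)$ containing $\omega$ are exactly the $\cL_n(\d_\pi)$ with $\pi$ admissible. In particular, if the residues are distinct, every integrable form near $\omega$ belongs to $\cL_n(\d)$.
\end{theorem}

\begin{theorem}\label{main2}
Let $n\ge3$ and let $\omega=\mu(\lambda,\F)$ be tame.

a) The derivative $d\mu(\lambda,\F)$ maps onto $T(\omega)$ if and only if the residues are distinct, and either no block is resonant or $m=2$.

b) The scheme $\cF_n(d)$ is smooth at $\omega$ if and only if the residues are distinct, and either no block is resonant or $m\le3$.

c) If the residues are distinct, $\cF_n(d)$ is reduced at $\omega$. If moreover there is a resonant block, its tangent cone is the product of a vector space and the variety of $2\times(m-2)$ matrices of rank at most one.
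\end{theorem}

\begin{theorem}\label{main3}
Let $n\ge3$. Suppose that $D$ has simple normal crossings and that all $\lambda_i\ne0$. Then $\cF_n(d)$ is non-reduced at $\omega$ if and only if
\begin{equation}\label{bad}
\text{there are a resonant block $I$ and distinct $j,l\notin I$ with $\lambda_j=\lambda_l$.}
\end{equation}
When \eqref{bad} fails, the tangent cone is reduced and is defined by quadrics.
\end{theorem}

The proofs occupy the rest of this section.

\subsection{The components through $\omega$.}

\begin{proof}[Proof of Theorem \ref{main1}]
If $\pi$ is admissible, then $\cL_n(\d_\pi)$ contains $\omega$, and it is a component by (A).

Conversely, let $W$ be a component through $\omega$. The forms $\omega'$ with an integrating factor are defined by the maximal minors of $\Psi\mapsto\Psi\,d\omega'-d\Psi\wedge\omega'$. By Proposition \ref{arc}, these minors vanish on every formal arc in $W$ centered at $\omega$. Hence they vanish on $W$. Since $\omega$ has no zeros in codimension one, (B) gives $W=\cL_n(\d')$ for some $\d'$. It remains to determine $\d'$.

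An analytic arc in the closure of the graph of the projectivized parametrization gives a family
$$\omega_t=\Psi_t\sum_kr_k(t)\,\frac{dP_{k,t}}{P_{k,t}},\qquad\Psi_t=\prod_kP_{k,t},\qquad\omega_0=\omega .$$
Here $P_{k,t}\in S(d'_k)-\{0\}$ is holomorphic in $t$, and $r_k$ is meromorphic. We choose the arc so that, for $t\ne0$, the $r_k(t)$ are non-zero and $\Psi_t=0$ has simple normal crossings.

The limit $\Psi_0$ is an integrating factor of $\omega$. By Corollary \ref{factors}, up to a constant it is $F$, or $QF/F_I$, or $QQ'$, according as there are zero, one or two resonant blocks. Here $I$ is resonant, and $Q,Q'$ belong to the pencil $\langle F_I,M_I\rangle$.

Any member $Q$ of this pencil other than $F_I$ and $M_I$ is irreducible, because the singular set of $Q=0$ has codimension at least three in $\P^n$. Indeed, its singular points in $U$ are zeros of $\eta$. It meets $D$ only along the $X_{ij}$ with $i\in I$, $j\notin I$, and at their general points it has an equation $x+sy^{a_j}=0$ with $s\in\C$. So there are three cases.

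\smallskip
\emph{Case 1: $\Psi_0$ is square-free.} Then $\omega/\Psi_0$ is a constant multiple of $\eta$, $d\log(Q/M_I)$ or $d\log(Q/Q')$. Up to this constant it has the same polar components and residues as $\eta$, except that a resonant block may be replaced by one irreducible hypersurface of the same total degree. Integrating over a small circle, we see that $r_k(t)$ tends to the residue of $\omega/\Psi_0$ along any factor of $P_{k,0}$. So these factors have equal residues, and $\d'=\d_\pi$ with $\pi$ admissible.

\smallskip
\emph{Case 2: there are two resonant blocks, and $\Psi_0=Q^2$ with $Q$ irreducible.} Then $\d'=(d_I,d_I)$, which corresponds to the partition into the two blocks.

\smallskip
\emph{Case 3: $\Psi_0=\prod_{j\notin I}F_j^{a_j+1}$ for a resonant block $I$.} Write $P_{k,0}=\prod_jF_j^{e_{kj}}$, up to a constant. For $l\in I$ we have $e_{kl}=0$ and $a_l=-1$. Restrict everything to a general plane. On it, $\Psi_t=0$ has simple normal crossings for small $t\neq0$.

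Let $j\notin I$ and $l\ne j$. Near a point $p$ of $X_{jl}$, the foliations are given by a holomorphic family of vector fields $v_t$, with $v_0=a_l\,x\partial_x-a_j\,y\partial_y$ and $X_j=\{x=0\}$. Let $p_t$ be the zero of $v_t$ near $p$. By invariance,
$$v_t(P_{k,t})=\kappa_kP_{k,t},$$
where $\kappa_k$ is holomorphic in $(x,y,t)$ and has the value $a_le_{kj}-a_je_{kl}$ at the origin. If this number is non-zero, the curve $P_{k,t}=0$ passes through $p_t$. Its conormal is then an eigenvector of the transposed linear part of $v_t$, with eigenvalue $\kappa_k(p_t)$. At most two of the curves pass through $p_t$, and they are transversal. Hence:
\begin{quote}
$(*)$ the non-zero numbers among the $a_le_{kj}-a_je_{kl}$, as $k$ varies, form a sublist of $(a_l,-a_j)$.
\end{quote}

Let $K_j=\{k:e_{kj}>0\}$. First take $l\in I$. Since $\sum_ke_{kj}=a_j+1$, $(*)$ shows that $K_j=\{k,k'\}$ has two elements, with exponents $a_j$ and $1$ in some order. The other cofactors vanish at $p_t$. So the relation $\sum r_k\kappa_k=0$ gives
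\begin{equation}\label{ratio}
\lim_{t\to0}r_{k'}/r_k=-e_{kj}/e_{k'j}<0 .
\end{equation}
Next take $l\notin I$ with $K_l\ne K_j$. By $(*)$, $K_j-K_l$ has a single element $k$, and $e_{kj}=1$. So $K_j$ and $K_l$ share an element $k_0$, and $e_{k_0j}=a_j$.

View the $K_j$ as edges of a graph. Any two edges meet, and by \eqref{ratio} there is no triangle. So all the edges have a common vertex $k_0$, with $e_{k_0j}=a_j$ for all $j\notin I$. (If there is only one edge, such a vertex exists because the ratio \eqref{ratio} does not depend on $j$.) Thus $P_{k_0,0}=M_I$, of degree $d_I$. The remaining $P_{k,0}$ are the $F_K$, for $K$ in a partition of the complement of $I$. By \eqref{ratio}, $a_j$ is constant on each $K$. Again $\d'=\d_\pi$ with $\pi$ admissible.
\end{proof}

\subsection{The tangent cone.}

Let $C\subset T/\C\eta$ be the tangent cone of $\cF_n(d)$ at $\omega$, as a scheme. Recall that if $C$ is reduced, so is the local ring at $\omega$. We use the coordinates of Proposition \ref{tangent}, and put $\theta_I=0$ for non-resonant $I$. For $i,j$ in the same block, $\nu_{ij}=\nu_i-\nu_j$ is a linear form on $\bar\Lambda$.

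\begin{lemma}\label{quadrics}
The following equations hold on $C$.

a) For $i\ne j$ in a block $I$, and $p$ a general point of $X_{ij}$,
$$\nu_{ij}\cdot\big(\lambda_I\,d(G_I/M_I)+\theta_I\big)\big|_{T_pX_{ij}}=0 .$$

b) If $I$ is the only resonant block, $\nu\wedge\theta_I=0$ in $\bigwedge^2\bar\Lambda$.
\end{lemma}

\begin{proof}
a) Take adapted coordinates with $xy=F_I/M_I$, and trivialize $\cO(d)$ so that $F=xy$. Then $\omega=\lambda_I\,d(xy)$, so $\omega$ and $d\omega$ vanish at $p$. The integrability equation of $\omega+\alpha$, evaluated at $p$, is therefore $(\alpha\wedge d\alpha)(p)=0$. By \eqref{beta}, a tangent vector has the form
$$\alpha=xy\,\nu+\lambda_I\,d(G_I/M_I)+\theta_I+\cdots .$$
The omitted terms come from the other blocks. They have the form $xy\,dg$ or $g\,d(xy)$ with $g$ holomorphic, or $(xy)^2\theta$ with $\theta\in\Lambda$. They vanish at $p$, and so do their exterior derivatives. The term $xy\,\nu$ vanishes at $p$, and $d\alpha(p)=-\nu_{ij}\,dx\wedge dy$. This gives a).

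b) Let $A$ be the local ring of $\cF_n(d)$ at $\omega$, modulo $\m^3$, and let $\omega_A$ be the tautological deformation. Modulo $\m^2$, formula \eqref{beta} gives a presentation of it. In this presentation $\theta_0$ and $\theta_{c_I}$ are the projections of $\nu$ and $\theta_I$ to $\Lambda'$, and the other $\theta_c$ vanish. Lift it by Proposition \ref{lifting}. The equation $\rho_{c_I}=0$ is b).
\end{proof}

\begin{lemma}\label{points}
The following points belong to $C$.

a) Those for which all $\theta_I=0$ and, for some admissible $\pi$, $\nu$ is constant on each part of $\pi$ and $G_I\in\sum_{K\in\pi,\,K\subset I}F_{I-K}S(d_K)$ for all $I$.

b) Those with $\nu=s\,\theta_I$, $s\in\C$, when $I$ is the only resonant block and all the other blocks are singletons.
\end{lemma}

\begin{proof}
a) By \eqref{dmu}, these lie in the image of the derivative of the parametrization of $\cL_n(\d_\pi)$.

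b) Normalize $\lambda_I=1$. Replace $F_J$ by $F_J+tG_J$, for every block $J$, in the expressions $F$, $h=F_I/M_I$ and $\theta_I$. Call the results $F_t$, $h_t$ and $\theta_t$. The form
$$\frac{F_t}{h_t}\,\big(dh_t+t(1+sh_t)\,\theta_t\big)$$
is polynomial. It is integrable, being a multiple of the closed form $dh_t/(1+sh_t)+t\theta_t$. At $t=0$ it equals $\omega$ and has the required derivative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
a) By \eqref{dmu}, the image of $d\mu$ is given by $\theta_I=0$ and $G_I\in\sum_{i\in I}F_{I-\{i\}}S(d_i)$. If $I$ contains two indices $i,j$, these $G_I$ vanish on $X_{ij}$, which has positive dimension. They then form a subspace of codimension at least two in $S(d_I)$, and cannot fill $\bar S_I$. If all the blocks are singletons, the cokernel is the sum of the $\Lambda_I$ with $I$ resonant. Each of these has dimension $m-2$.

b), c) If two residues are equal, Lemma \ref{quadrics} a) gives a non-zero quadric containing $C$. So $\omega$ is a singular point.

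Suppose that the residues are distinct. If $d\mu$ is surjective, then $C=T/\C\eta$ and $\omega$ is a smooth point. Otherwise $m\ge3$, there is exactly one resonant block $I$, and $\Lambda_I\cong\bar\Lambda\cong\C^{m-2}$. By Lemma \ref{quadrics} b), $C$ is a subscheme of the determinantal scheme $\nu\wedge\theta_I=0$, which is reduced and irreducible. By Lemma \ref{points} b), $C$ contains a dense subset of it. So the two are equal. This cone is a vector space if and only if $m=3$.
\end{proof}

\subsection{End of the proof: reduced case.}

In this subsection $D$ has simple normal crossings. For each set $J$ of indices, choose a complement $W_J\subset S(d_J)$ to the degree $d_J$ part of the ideal $(F_j:j\in J)$. Thus $W_\emptyset=\C$.

\begin{lemma}\label{split}
For every set $I$ of indices, $S(d_I)=\bigoplus_{J\subset I}F_{I-J}W_J$. For $i\in I$, the multiples of $F_i$ form the sum of the terms with $i\notin J$.
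\end{lemma}

\begin{proof}
For $K$ disjoint from $I$, put $R_K=S/(F_k:k\in K)$. We show by induction on $|I|$ that
$$R_K(d_I+d_K)=\bigoplus_{J\subset I}F_{I-J}W_{J\cup K}.$$
This is clear if $I$ is empty. If $|K|>n$, both sides vanish: the quotient of $S$ by a regular sequence of $n+1$ forms is zero in all degrees greater than or equal to the sum of their degrees. If $|K|\le n$ and $i\in I$, the sequence
$$0\to R_K\xrightarrow{F_i}R_K\to R_{K\cup\{i\}}\to0$$
is exact. By induction, its left term accounts for the $J$ with $i\notin J$, and its right term for the others. Taking $K=\emptyset$ gives both assertions.
\end{proof}

Suppose that \eqref{bad} fails. We prove that $C$ is reduced and defined by quadrics. By Theorem \ref{main2} we may assume $m\ge3$. Then either no block is resonant, or exactly one block $I$ is resonant and the other blocks are singletons.

For $i\ne j$ in a block $I$, let $L_{ij}\subset S(d_I)^*$ be the annihilator of the prime ideal $(F_i,F_j)$. If $I$ is resonant, let $L'_{ij}\subset L_{ij}$ consist of the linear forms that also kill $M_I$. Define $C'\subset T/\C\eta$ by the equations
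\begin{align}
&\nu_{ij}L_{ij}=0 &&\text{if no block is resonant,}\label{cone1}\\
&\nu_{ij}L'_{ij}=0,\quad\nu\wedge\theta_I=0 &&\text{if $I$ is resonant.}\label{cone2}
\end{align}
The following three steps show that $C=C'$ and that this scheme is reduced.

\smallskip
\emph{Step 1: $C$ is a subscheme of $C'$.} Suppose that $\lambda_I\,d(G_I/M_I)+\theta_I$ restricts to zero on $X_{ij}$. Since $n\ge3$, the $X_{ijl}$ are non-empty reduced divisors in $X_{ij}$, without common components. If $I$ is resonant, residues along them give $\theta_I=0$. So in all cases $G_I=sM_I$ on $X_{ij}$, with $s\in\C$. If $s\neq0$, then for $l\notin I$ the number $a_l$ is the order of $G_I$ along $X_{ijl}$, and $I$ is resonant.

Hence, as $p$ varies, the linear forms multiplying $\nu_{ij}$ in Lemma \ref{quadrics} a) span a space containing $L_{ij}$, or $L'_{ij}$ in the resonant case. Together with Lemma \ref{quadrics} b), this proves the claim.

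\smallskip
\emph{Step 2: every point of $C'$ belongs to $C$.} If $\theta_I\ne0$, use Lemma \ref{points} b). Otherwise let $\pi$ be the partition of the indices according to the values of $(\lambda_i,\nu_i)$. We claim that we may take $G_I\in(F_i,F_j)$ whenever $i,j\in I$ lie in different parts.

In case \eqref{cone1} this is immediate. In case \eqref{cone2} we have $G_I=s_{ij}M_I$ on $X_{ij}$ for such pairs. Restriction to $X_{ijk}$ gives $s_{ij}=s_{ik}$ whenever both are defined. These pairs are the edges of a connected graph, so all the $s_{ij}$ are equal. We subtract this multiple of $M_I$ from $G_I$, and the claim follows.

By Lemma \ref{split}, the component of $G_I$ indexed by $J$ now vanishes unless $J$ lies in a single part of $\pi$. So Lemma \ref{points} a) applies.

\smallskip
\emph{Step 3: $C'$ is reduced.} Free variables do not affect reducedness, and we add or omit them without comment.

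Consider first the ideal generated by \eqref{cone1}. By Lemma \ref{split}, there are linear coordinates $u_1,\dots,u_N$ on $\bigoplus S(d_I)$ such that each $L_{ij}$ is spanned by some of them. So the ideal has the form $\sum_su_s\mathfrak p_s$, where each $\mathfrak p_s\subset\C[\nu]$ is generated by linear forms. The quotient ring is graded by the monomials in $u$. Its piece of degree $(b_s)$ is the domain $\C[\nu]/\sum_{b_s>0}\mathfrak p_s$, which depends only on the support of $(b_s)$. So no non-zero homogeneous element is nilpotent, and the ideal is radical. This argument did not use the absence of resonances.

Now let $I$ be resonant. Put
$$R=\C[\nu]\otimes\operatorname{Sym}S(d_I)^*,\qquad R'=\C[\nu]\otimes\operatorname{Sym}(M_I^\perp).$$
Then $R=R'[u]$, where $u$ is any linear form with $u(M_I)=1$. Let $\mathfrak a=(\nu_{ij}L_{ij})\subset R$ and $\mathfrak a'=(\nu_{ij}L'_{ij})\subset R'$. We have just seen that $\mathfrak a$ is radical. We claim that $\mathfrak a'=\mathfrak a\cap R'$, so that $\mathfrak a'$ is radical too.

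Let $\mathfrak n\subset R$ and $\mathfrak n'\subset R'$ be generated by the $\nu_{ij}$. For fixed $i\in I$, the $\nu_{ij}$ with $j\neq i$ are linearly independent. Hence the $R'$-module $\mathfrak n'/\mathfrak a'$ is presented by generators $[ij]=-[ji]$ and relations
$$[ij]+[jk]=[ik],\qquad\nu_{ij}[ik]=\nu_{ik}[ij],\qquad L'_{ij}[ij]=0 .$$
The $R$-module $\mathfrak n/\mathfrak a$ has the same presentation, with $L_{ij}$ in place of $L'_{ij}$.

Choose $u_{ij}\in L_{ij}$ with $u_{ij}(M_I)=1$. Then $u-u_{ij}\in R'$, and we let $u$ act on $\mathfrak n'/\mathfrak a'$ by $[ij]\mapsto(u-u_{ij})[ij]$. The right side does not depend on the choice of $u_{ij}$. Each relation involves at most three indices $i,j,k$. For these we can choose $u_{ij}=u_{jk}=u_{ik}$, namely evaluation at a point of the cone over $X_{ijk}$ where $M_I=1$. So the action is well defined.

In this way $\mathfrak n'/\mathfrak a'$ becomes an $R$-module in which $L_{ij}[ij]=0$. Hence the natural map $\mathfrak n'/\mathfrak a'\to\mathfrak n/\mathfrak a$ has a left inverse. Since $\mathfrak a\cap R'\subset\mathfrak n'$, the claim follows.

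Finally, the ring of $C'$ is $E=(R'/\mathfrak a')[\theta_I]/(\nu\wedge\theta_I)$. Grade it by the degree in $\theta_I$. The common kernel of the $\nu_{ij}$ in $\bar\Lambda$ is $\Lambda_I$. So the equations $\nu\wedge\theta_I=0$ include $\nu_{ij}\theta_I=0$, and the ideal $(\nu_{ij})\subset E$ lies in degree zero. Therefore $E$ embeds in $E/(\theta_I)\times E/(\nu_{ij})$. The first factor is $R'/\mathfrak a'$. The second is a polynomial ring over the determinantal ring of pairs of proportional vectors in $\Lambda_I$. Both are reduced, hence so is $E$. \qed

\subsection{End of the proof: non-reduced case.}

Suppose that \eqref{bad} holds. Here we only need $\omega$ to be tame. Normalize $\lambda_I=1$, and put
$$a=a_j=a_l,\qquad h=F_I/M_I,\qquad N=\prod_{k\notin I}F_k^{a_k+1},\qquad\theta=d_l\frac{dF_j}{F_j}-d_j\frac{dF_l}{F_l}.$$
The forms $\omega_b=N(dh+b\,\theta)$, $b\in\C$, belong to $\cF_n(d)$, and $\omega_0=\omega$. The non-reduced locus is closed. So it is enough to find a non-zero nilpotent in the analytic local ring at $\omega_b$, for $b\ne0$.

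At a general point $p$ of $X_{jl}$, choose coordinates $(x,y,w)$ in which $h=(xy)^{-a}$ and $\theta=d_l\,dx/x-d_j\,dy/y$. Up to a unit, $\omega_b$ equals $d(xy)-\frac ba(xy)^{a+1}\theta$. So its restriction to the surface $\Pi=\{w=0\}$ has a non-degenerate saddle at $p$. For a form $\omega'$ near $\omega_b$, let $p(\omega')$ be the nearby zero of the restriction of $\omega'$ to $\Pi$. In a local trivialization of $\cO(d)$, define the holomorphic function
$$\varphi(\omega')=\omega'_{p(\omega')}(\partial/\partial w_1).$$

\emph{The function $\varphi$ vanishes at every integrable $\omega'$ near $\omega_b$.} The foliation defined by $\omega_b$ on $\Pi$ has the multivalued first integral
$$(xy)^{-a}+b\,d_l\log(xy)-b\,(d_j+d_l)\log y .$$
Follow a leaf close to the separatrix $x=0$ while $y$ goes once around a circle. The ratio of $xy$ to its initial value stays close to $1$, and $\log y$ increases by $2\pi\sqrt{-1}$. So the path does not close up, and the holonomy of this separatrix is not the identity.

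The separatrices of a saddle and their holonomies depend continuously on parameters. Hence the same holds for $\omega'$ near $\omega_b$. But suppose that $\omega'$ is integrable and $\varphi(\omega')\neq0$. Then the theorem of Frobenius gives a submersive first integral at $p(\omega')$. Its restriction to $\Pi$ is a Morse function, so the holonomy is the identity. This is a contradiction.

\smallskip
\emph{The function $\varphi$ is not zero in the local ring.} For $H\in S(d_j+d_l)$, replace the product $F_jF_l$ by $F_jF_l+\epsilon H$ in $h$ and in $N$, where $\epsilon^2=0$. Leave $\theta$ unchanged. Since $a\ge1$, the resulting $N_\epsilon$ is still divisible by $F_jF_l$. So $N_\epsilon(dh_\epsilon+b\,\theta)$ is polynomial. It is integrable, being a multiple of a closed form. Near $p$ it is a unit times
$$d(xy+\epsilon s)-\frac ba\,(xy)^a\big(xy+(a+1)\epsilon s\big)\,\theta,$$
where $s$ is $H$ times a unit. Choose $H$ so that $s(p)=0$ and $ds(p)=dw_1$. The displayed form then has the value $\epsilon\,dw_1$ at $p$. So on this $\C[\epsilon]$-point of $\cF_n(d)$, $\varphi$ is a non-zero multiple of $\epsilon$.

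Thus $\varphi$ is a non-zero nilpotent, and Theorem \ref{main3} is proved. \qed

\begin{remark}\label{sharp}
Both conditions of Definition \ref{tame} are needed in Theorem \ref{main1}. Take four distinct lines in $\P^2$ with general residues, and pull back the logarithmic form by a linear projection from $\P^n$. If the lines are general, condition a) holds. If they are $x_0,\ x_1,\ x_0+x_1,\ x_2$, condition b) holds, since $\eta(x_2\,\partial/\partial x_2)=\lambda_4\neq0$. In both cases the form is a limit of pull-backs of plane foliations of degree two without invariant algebraic curves \cite{Jo}. These have no integrating factor, so they belong to no logarithmic component.
\end{remark}

\begin{remark}
One case of the question of reducedness is left open: that of a tame form with repeated residues, not satisfying \eqref{bad}, whose polar divisor does not have simple normal crossings. Theorems \ref{main1} and \ref{main2} do apply to such forms.
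\end{remark}

\end{document}
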